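\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\title[$\mathcal O_\infty$-stability and strong $\mathcal O_\infty$-stability]{$\mathcal O_\infty$-stability and strong $\mathcal O_\infty$-stability of nuclear $^*$-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We settle the question of whether every $\Oi$-stable $^*$-homomorphism is strongly $\Oi$-stable, in the sense of Gabe. The answer is negative, already for maps from $\C_0([0,\infty))$ into separable nuclear C$^*$-algebras, and the ideal-related uniqueness theorem fails if only $\Oi$-stability is assumed. For full nuclear maps, on the other hand, we prove that the two notions agree.
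\end{abstract}

\maketitle

\section*{Introduction}

In Gabe's approach to the Kirchberg--Phillips theorem and to Kirchberg's classification of non-simple purely infinite C$^*$-algebras, the regularity hypothesis is placed on the $^*$-homomorphisms rather than on the algebras. A $^*$-homomorphism is called $\Oi$-stable if, roughly speaking, there is a \emph{sequence} of pairs of isometries with orthogonal ranges that approximately commute with its image. This notion was introduced in \cite{Ga1}. It is suited to classification up to approximate equivalence, and it was used in \cite{BGSW} to compute the nuclear dimension of $\Oi$-stable C$^*$-algebras.

The classification by $\KK$-theory in \cite{Ga2} is up to asymptotic equivalence, and it asks for a \emph{continuous path} of such pairs. Maps that admit one are called strongly $\Oi$-stable. This is the hypothesis of the two main uniqueness theorems of \cite{Ga2}, one for full nuclear maps and one in the ideal-related setting, and it has recently been used to classify extensions \cite{NW}. It is known to be automatic under regularity assumptions on the algebras, for instance when the domain or the codomain absorbs $\Oi$ (see \cite[Chapter 4]{Ga2}). To our knowledge, it has been open since \cite{Ga2} whether every $\Oi$-stable map is strongly $\Oi$-stable.

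We answer this question in each of the two settings just mentioned. For full nuclear maps the answer is positive, with no regularity assumption on the algebras. In fact, it is enough that the image of every non-zero positive element be properly infinite (Theorem \ref{thm:full}). Without fullness the answer is negative: there is an $\Oi$-stable map from $\C_0([0,\infty))$ into a separable nuclear C$^*$-algebra which is not strongly $\Oi$-stable (Theorem \ref{thm:example}). Consequently, the word ``strongly'' can be removed from the first uniqueness theorem, and we show that it cannot be removed from the second (Corollary \ref{cor:unique} and Theorem \ref{thm:nonunique}).

Let us indicate how these results are obtained. To turn a sequence into a path one has to join two pairs of isometries with orthogonal ranges. Blanchard, Rohde and R{\o}rdam \cite{BRR} related this problem to the $\mathrm K_1$-injectivity of properly infinite C$^*$-algebras, which has very recently been shown to fail \cite{PI}. For full maps we avoid the problem by making consecutive terms of the sequence almost orthogonal. Each term is built from finitely many pure states by excision, as in the proof of Kirchberg's theorem that nuclear maps on purely infinite simple algebras are approximately inner (see \cite[Section 1]{KP}). The additional step is to use inequivalent pure states at consecutive stages. This is possible except for the states that come from minimal projections, and for those orthogonality can be arranged exactly.

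For the counterexample it does not suffice to have two pairs that cannot be joined, since a path may simply stay at one of them. We construct a continuous field over $[0,\infty)$ in which any path is forced, in some coordinate, to pass from a pair of one kind to a pair of the other. The pattern is that of a phantom map in topology, as the obstruction vanishes over every compact interval. The two kinds of pairs come from a fixed point argument of \cite{PI}.

Section \ref{sec:paths} contains the definitions and a criterion for strong $\Oi$-stability, which is applied to full maps in Section \ref{sec:full}. In Section \ref{sec:frames} we find pairs that cannot be joined inside a nuclear C$^*$-algebra. The counterexample and its consequence for classification are given in Section \ref{sec:example}. The last two sections do not depend on Section \ref{sec:full}.

\section{Sequences and paths}\label{sec:paths}

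In this short section we recall the two notions of stability, and we give a condition under which a sequence can be interpolated to a path.

For a $^*$-homomorphism $\varphi\colon A\to B$, we write $\varphi_2$ for the map $\varphi\oplus\varphi\colon A\to M_2(B)$.

\begin{definition}[\cite{Ga1,Ga2}]
Let $A$ be a separable C$^*$-algebra. A $^*$-homomorphism $\varphi\colon A\to B$ is \emph{$\Oi$-stable} if there is a bounded sequence $(w(t))_{t\in\mathbb N}$ of rows in $M_{1,2}(B)$ such that
\begin{equation}\label{eq:def}
\lim_{t\to\infty}\|\varphi(a)w(t)-w(t)\varphi_2(a)\|=0,\qquad
\lim_{t\to\infty}\|w(t)^*\varphi(a)w(t)-\varphi_2(a)\|=0
\end{equation}
for all $a\in A$. It is \emph{strongly $\Oi$-stable} if there is a bounded continuous path $(w(t))_{t\in[1,\infty)}$ in $M_{1,2}(B)$ that satisfies \eqref{eq:def}.
\end{definition}

In \cite[Definition 4.1]{Ga2} one asks for a unital copy of $\Oi$ in the relative commutant of $\varphi(A)$ modulo its annihilator, both taken in the sequence algebra or in the path algebra of $B$. This is the same condition, because a unital C$^*$-algebra contains $\Oi$ unitally exactly when it contains two isometries with orthogonal ranges.

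The interpolation used in the next proof is a familiar device from asymptotic absorption theorems (compare \cite{DE}).

\begin{lemma}\label{lem:criterion}
Let $A$ be separable and let $\varphi\colon A\to B$ be a $^*$-homomorphism. Suppose that, for every sequence $(F_n)$ of finite subsets of $A$, there are $v_n\in M_{1,2}(B)$ such that
\begin{equation}\label{eq:orth}
\|v_n^*\varphi(a)v_n-\varphi_2(a)\|\leq\frac1n\quad\text{and}\quad\|v_n^*\varphi(a)v_{n+1}\|\leq\frac1n
\end{equation}
for all $n$ and all $a\in F_n$. Then $\varphi$ is strongly $\Oi$-stable.
\end{lemma}

\begin{proof}
Let $(e_n)$ be an approximate unit for $A$, and let $(a_i)$ be a dense sequence in $A$. Apply the hypothesis to
\[
F_n=\{e_n^2\}\cup\{e_na_ie_n,\ e_na_ie_{n+1}\mid i\leq n\},
\]
and put $w_n=\varphi(e_n)v_n$. Then $\|w_n\|^2\leq 1+\frac1n$, and therefore
\[
w_n^*\varphi(a)w_n\to\varphi_2(a)\quad\text{and}\quad w_n^*\varphi(a)w_{n+1}\to0
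\]
for every $a\in A$. For $d_n=\varphi(a)w_n-w_n\varphi_2(a)$ we have
\begin{align*}
d_n^*d_n\leq{}& w_n^*\varphi(a^*a)w_n-w_n^*\varphi(a^*)w_n\varphi_2(a)\\
&-\varphi_2(a^*)w_n^*\varphi(a)w_n+(1+\tfrac1n)\varphi_2(a^*a).
\end{align*}
The right hand side tends to zero, so $d_n\to0$. For $t\in[n,n+1]$ set
\[
w(t)=\cos\bigl(\tfrac\pi2(t-n)\bigr)w_n+\sin\bigl(\tfrac\pi2(t-n)\bigr)w_{n+1}.
\]
This path is bounded and continuous. The first limit in \eqref{eq:def} holds by linearity, and the second holds because the cross terms tend to zero.
\end{proof}

\section{Full nuclear maps}\label{sec:full}

We prove in this section that the two notions agree for full nuclear maps.

Recall that $\varphi\colon A\to B$ is \emph{full} if $\varphi(a)$ generates $B$ as a closed ideal for every non-zero $a\in A$. It is \emph{nuclear} if it is a point-norm limit of compositions of completely positive maps $A\to M_k\to B$. We write $\precsim$ for Cuntz subequivalence, and we call a positive element $b$ \emph{properly infinite} if $b\oplus b\precsim b$. If $b\in B_+$ is full and properly infinite, then $u\precsim b$ for every $m$ and every $u\in M_m(B)_+$ (\cite[Proposition 3.5]{KR}). By \cite[Proposition 2.4]{Ro}, for each $\delta>0$ there is then a row $y\in M_{1,m}(B)$ with
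\begin{equation}\label{eq:row}
y^*y=(u-\delta)_+\quad\text{and}\quad yy^*\in\overline{bBb}.
\end{equation}

Let $\widehat A$ be a set of representatives for the unitary equivalence classes of irreducible representations of $A$. We say that $\pi\in\widehat A$ is \emph{exceptional} if there is a projection $p\in A$ with $pAp=\mathbb Cp$ and $\pi(p)\neq0$. For each $\pi\in\widehat A$ we fix a unit vector $\xi_\pi$, and we denote the corresponding pure state by $\omega_\pi$. If $\pi$ is exceptional, we also fix a projection $p_\pi$ as above and take $\xi_\pi$ in the range of $\pi(p_\pi)$, so that
\begin{equation}\label{eq:minimal}
p_\pi ap_\pi=\omega_\pi(a)p_\pi\qquad(a\in A).
\end{equation}

\begin{lemma}\label{lem:separate}
Let $A$ be separable, and let $S\subseteq\widehat A$ be a finite set with no exceptional element. Then the representations in $\widehat A\setminus S$ separate the points of $A$.
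\end{lemma}

\begin{proof}
Let $I$ be the intersection of their kernels, and suppose that $I\neq0$. Every $\pi\in\widehat A$ that does not vanish on $I$ lies in $S$. Thus $I$ has finitely many closed ideals, and a minimal non-zero one, say $J$, is a simple separable C$^*$-algebra with finite spectrum. By Glimm's theorem \cite{Glimm}, a separable C$^*$-algebra which is not of type I has uncountably many inequivalent irreducible representations. Hence $J$ is of type I, and so it is elementary. A rank one projection $p\in J$ satisfies $pAp=pJp=\mathbb Cp$. Any $\pi\in\widehat A$ with $\pi(p)\neq0$ is then exceptional and lies in $S$, a contradiction.
\end{proof}

The next two lemmas are standard. We give the proofs in order to have them in the form that we need.

\begin{lemma}\label{lem:cone}
Let $\psi\colon A\to M_2(B)$ be nuclear, and let $T\subseteq\widehat A$ separate the points of $A$. Then $\psi$ is a point-norm limit of maps
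\begin{equation}\label{eq:cone}
a\longmapsto\sum_{\pi\in S}\ \sum_{i,j=1}^{l_\pi}\omega_\pi(c_{\pi,i}^*\,a\,c_{\pi,j})\,b_{\pi,i}^*b_{\pi,j},
\end{equation}
where $S\subseteq T$ is finite, $c_{\pi,i}\in A$ and $b_{\pi,i}\in M_{m_\pi,2}(B)$, for some $l_\pi,m_\pi\in\mathbb N$.
\end{lemma}

\begin{proof}
The maps of the form \eqref{eq:cone} are closed under sums: two summands with the same $\pi$ are combined by placing their matrices $b_{\pi,i}$ in disjoint sets of rows.

It suffices to approximate $\eta\circ\kappa$, where $\kappa\colon A\to M_k$ and $\eta\colon M_k\to M_2(B)$ are completely positive. The matrix $(\eta(e_{ij}))_{ij}\in M_{2k}(B)$ is positive, and the block columns $b_1,\dots,b_k\in M_{2k,2}(B)$ of its square root satisfy $\eta(e_{ij})=b_i^*b_j$. Hence
\[
\eta(\kappa(a))=\sum_{i,j}\kappa(a)_{ij}\,b_i^*b_j.
\]
The formula $(a_{ij})\mapsto\sum_{i,j}\kappa(a_{ij})_{ij}$ defines a positive functional on $M_k(A)$. The amplifications of the representations in $T$ separate the points of $M_k(A)$, so by the bipolar theorem this functional is a weak$^*$ limit of finite sums of their vector functionals. Since $\xi_\pi$ is cyclic, we may restrict to vectors of the form $(\pi(c_1)\xi_\pi,\dots,\pi(c_k)\xi_\pi)$. This says that $\kappa$ is a point-norm limit of finite sums of maps $a\mapsto(\omega_\pi(c_i^*ac_j))_{ij}$ with $\pi\in T$, and the result follows.
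\end{proof}

\begin{lemma}\label{lem:excise}
Let $\varphi\colon A\to B$ be a $^*$-homomorphism such that $\varphi(a)$ is full and properly infinite for every non-zero $a\in A_+$. Let $\pi\in\widehat A$, let $u\in M_m(B)$ be a positive contraction, let $G\subseteq A$ be finite, and let $\epsilon>0$. Then there is a contraction $y\in M_{1,m}(B)$ with
\[
\|y^*\varphi(a)y-\omega_\pi(a)u\|<\epsilon\qquad(a\in G).
\]
If $\pi$ is exceptional, we may arrange that $y=\varphi(p_\pi)y$.
\end{lemma}

\begin{proof}
Let $0<\delta<1$. Pure states can be excised (\cite[Proposition 2.2]{AAP}), so there is $e\in A_+$ of norm one with $\|eae-\omega_\pi(a)e^2\|<\delta$ for $a\in G$. If $\pi$ is exceptional, take $e=p_\pi$. Choose $y$ as in \eqref{eq:row} for $b=\varphi((e-(1-\delta))_+)$. Then $\|\varphi(e)y-y\|\leq\delta$, and $\varphi(e)y=y$ in the exceptional case. Comparing $y^*\varphi(a)y$ successively with $y^*\varphi(eae)y$, $\omega_\pi(a)y^*\varphi(e^2)y$, $\omega_\pi(a)y^*y$ and $\omega_\pi(a)u$, we get
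\[
\|y^*\varphi(a)y-\omega_\pi(a)u\|\leq(1+5\|a\|)\delta\qquad(a\in G).
\]
It remains to take $\delta$ small.
\end{proof}

Rows that correspond to different representations are automatically almost orthogonal, for the following reason.

\begin{lemma}\label{lem:disjoint}
Let $\pi,\pi'\in\widehat A$ be distinct, and let $c\in A$. There are $g,g'\in A_+$ with $\omega_\pi(g)=\omega_{\pi'}(g')=0$ such that
\[
\|y^*\varphi(c)y'\|\leq\|y^*\varphi(g)y\|^{1/2}+\|y'^*\varphi(g')y'\|^{1/2}
\]
for every $^*$-homomorphism $\varphi\colon A\to B$ and all contractive rows $y,y'$ over $B$.
\end{lemma}

\begin{proof}
By Kadison's transitivity theorem (\cite[2.8.3]{Dix}), there is a self-adjoint $h\in A$ with $\pi(h)\pi(c^*)\xi_\pi=\pi(c^*)\xi_\pi$ and $\pi'(h)\xi_{\pi'}=0$. Put $d=c^*-hc^*$ and $d'=ch$. Then $c=d^*+d'$, $\pi(d)\xi_\pi=0$ and $\pi'(d')\xi_{\pi'}=0$. Since $\|y^*\varphi(c)y'\|\leq\|\varphi(d)y\|+\|\varphi(d')y'\|$, we may take $g=d^*d$ and $g'=d'^*d'$.
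\end{proof}

\begin{theorem}\label{thm:full}
Let $A$ be a separable C$^*$-algebra, and let $\varphi\colon A\to B$ be a full nuclear $^*$-homomorphism. The following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\varphi$ is strongly $\Oi$-stable.
\item $\varphi$ is $\Oi$-stable.
\item $\varphi(a)$ is properly infinite for every non-zero $a\in A_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and the second limit in \eqref{eq:def} shows that (ii) implies (iii). Assume (iii). We verify the hypothesis of Lemma \ref{lem:criterion}, so let $(F_n)$ be a sequence of finite subsets of $A$.

Using Lemmas \ref{lem:separate} and \ref{lem:cone}, choose inductively maps
\[
\psi_n(a)=\sum_{\pi\in S_n}\sum_{i,j}\omega_\pi(c_{n,\pi,i}^*\,a\,c_{n,\pi,j})\,b_{n,\pi,i}^*b_{n,\pi,j}
\]
of the form \eqref{eq:cone}, such that $\|\psi_n(a)-\varphi_2(a)\|\leq\frac1{3n}$ for $a\in F_n$, and such that $S_{n+1}$ avoids the non-exceptional elements of $S_n$. Thus every element of $S_n\cap S_{n+1}$ is exceptional. Let $m_{n,\pi}$ be the number of rows of the matrices $b_{n,\pi,i}$. Using an approximate unit of $B$, choose positive contractions $u_{n,\pi}\in M_{m_{n,\pi}}(B)$ such that
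\[
\psi_n'(a)=\sum_{\pi\in S_n}\sum_{i,j}\omega_\pi(c_{n,\pi,i}^*\,a\,c_{n,\pi,j})\,b_{n,\pi,i}^*\,u_{n,\pi}\,b_{n,\pi,j}
\]
is within $\frac1{3n}$ of $\psi_n(a)$ for $a\in F_n$. All these data are now fixed, for all $n$.

For each $n$ and each $\pi\in S_n$, let $y_{n,\pi}$ be a row given by Lemma \ref{lem:excise} for $\pi$ and $u_{n,\pi}$, and for a finite set $G_{n,\pi}$ and a tolerance $\epsilon_{n,\pi}$ to be specified below.

If $\pi$ is exceptional we make one modification. The projection $\varphi(p_\pi)$ is properly infinite, so we can fix isometries $r_{\pi,1},r_{\pi,2},\dots$ with pairwise orthogonal ranges in the corner $\varphi(p_\pi)B\varphi(p_\pi)$. By \eqref{eq:minimal},
\[
r_{\pi,n}^*\varphi(a)r_{\pi,n'}=\delta_{n,n'}\,\omega_\pi(a)\varphi(p_\pi)\qquad(a\in A).
\]
We take $y_{n,\pi}=\varphi(p_\pi)y_{n,\pi}$, and we replace this row by $r_{\pi,n}y_{n,\pi}$. This does not change $y_{n,\pi}^*\varphi(a)y_{n,\pi}$, and it ensures that
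\begin{equation}\label{eq:exact}
y_{n,\pi}^*\varphi(a)y_{n+1,\pi}=0\qquad(a\in A,\ \pi\in S_n\cap S_{n+1}).
\end{equation}

Now put
\[
v_n=\sum_{\pi\in S_n}\sum_i\varphi(c_{n,\pi,i})\,y_{n,\pi}\,b_{n,\pi,i}\in M_{1,2}(B).
\]
For $a\in F_n$ and $n'\in\{n,n+1\}$, the element $v_n^*\varphi(a)v_{n'}$ is a finite sum of terms
\[
b_{n,\pi,i}^*\,\bigl(y_{n,\pi}^*\varphi(c)\,y_{n',\pi'}\bigr)\,b_{n',\pi',j},\qquad c=c_{n,\pi,i}^*\,a\,c_{n',\pi',j}.
\]
The number of terms, the elements $c$ and the outer factors do not depend on the rows. Hence there is $\delta_n>0$ with the following property. Suppose that each middle factor is within $\delta_n$ of $\omega_\pi(c)u_{n,\pi}$ when $(n,\pi)=(n',\pi')$, and has norm at most $\delta_n$ otherwise. Then, for $a\in F_n$,
\[
\|v_n^*\varphi(a)v_n-\psi_n'(a)\|\leq\tfrac1{3n}\quad\text{and}\quad\|v_n^*\varphi(a)v_{n+1}\|\leq\tfrac1n,
\]
which gives \eqref{eq:orth}. There are three kinds of middle factors to consider.
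\begin{enumerate}[{\rm (a)}]
\item If $(n,\pi)=(n',\pi')$, the estimate holds provided $c\in G_{n,\pi}$ and $\epsilon_{n,\pi}\leq\delta_n$.
\item If $\pi\neq\pi'$, let $g,g'$ be given by Lemma \ref{lem:disjoint} for $c$. The estimate holds provided $g\in G_{n,\pi}$, $g'\in G_{n',\pi'}$ and $\epsilon_{n,\pi},\epsilon_{n',\pi'}\leq\delta_n^2/4$.
\item If $\pi=\pi'$ and $n'=n+1$, the middle factor is zero by \eqref{eq:exact}.
\end{enumerate}
A given pair $(n,\pi)$ appears only in the requirements coming from $F_{n-1}$ and $F_n$. These are finite in number and do not depend on the rows, so $G_{n,\pi}$ and $\epsilon_{n,\pi}$ can be chosen to satisfy all of them. Thus \eqref{eq:orth} holds for every $n$, and (i) follows from Lemma \ref{lem:criterion}.
\end{proof}

\begin{corollary}
Let $A$ be a simple separable C$^*$-algebra. Then every nuclear $\Oi$-stable $^*$-homomorphism $\varphi\colon A\to B$ is strongly $\Oi$-stable.
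\end{corollary}

\begin{proof}
The map $\varphi$ is full as a map into the closed ideal $J$ generated by $\varphi(A)$. Cutting down by an approximate unit of $J$, we see that this corestriction is nuclear and satisfies condition (iii) of Theorem \ref{thm:full}.
\end{proof}

Two $^*$-homomorphisms $\varphi,\psi\colon A\to B$ are \emph{asymptotically Murray--von Neumann equivalent} if there is a bounded continuous path $(u(t))_{t\geq1}$ in $B$ such that $u(t)^*\varphi(a)u(t)\to\psi(a)$ and $u(t)\psi(a)u(t)^*\to\varphi(a)$ for all $a\in A$. With a sequence in place of the path, they are \emph{approximately} Murray--von Neumann equivalent.

\begin{corollary}\label{cor:unique}
Let $A$ be separable and exact, let $B$ be $\sigma$-unital, and let $\varphi,\psi\colon A\to B$ be full, nuclear, $\Oi$-stable $^*$-homomorphisms. Then $\varphi$ and $\psi$ are asymptotically Murray--von Neumann equivalent if and only if they have the same class in $\KK_{\mathrm{nuc}}(A,B)$.
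\end{corollary}

\begin{proof}
For strongly $\Oi$-stable maps this statement is \cite[Theorem B]{Ga2}. Now apply Theorem \ref{thm:full}.
\end{proof}

\section{Frames that cannot be joined}\label{sec:frames}

We now prepare the counterexample. By a \emph{frame} of a unital C$^*$-algebra $R$ we mean a row $w\in M_{1,2}(R)$ such that $w^*w$ is invertible in $M_2(R)$. The frames form an open set, and we say that two of them are \emph{joined} in $R$ if they lie in the same path component of this set. The path $w(w^*w)^{-\tau/2}$, $\tau\in[0,1]$, joins $w$ to a pair of isometries with orthogonal ranges. In particular, $R$ has a frame exactly when it is properly infinite.

Let $s_1,s_2,\dots$ be the canonical generators of $\Oi$, and let $X$ be the state space of $\Oi$. Let $E$ be the Hilbert $\C(X)$-module obtained from $\C(X,\Oi)$ by separation and completion with respect to
\[
\la x,y\ra(\rho)=\rho\bigl(x(\rho)^*y(\rho)\bigr)\qquad(\rho\in X).
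\]
The algebra $\C(X,\Oi)$ acts on $E$ by left multiplication. We denote the class of the unit by $\Omega\in E$, and we call $\xi\in E$ \emph{non-vanishing} if $\la\xi,\xi\ra$ is invertible.

The module $E$, the following lemma, and the use of Glicksberg's theorem to prove it are due to \cite{PI}. We include an argument for the convenience of the reader.

\begin{lemma}[\cite{PI}]\label{lem:fixed}
There is no path of non-vanishing vectors in $E$ from $\Omega$ to $s_1\Omega$.
\end{lemma}

\begin{proof}
Suppose that there is one. The non-vanishing vectors form an open set, so we may take the path to be piecewise linear, with vertices coming from $\C(X,\Oi)$. We obtain a continuous map $x\colon X\times[0,1]\to\Oi$ such that, for all $\rho$ and $\tau$,
\[
x(\rho,0)=1,\qquad x(\rho,1)=s_1,\qquad\rho\bigl(x(\rho,\tau)^*x(\rho,\tau)\bigr)>0.
\]
Let $K(\rho,\tau)\subseteq X$ be the set of states whose value at $x(\rho,\tau)^*x(\rho,\tau)$ is the minimum of the spectrum of this element. Put
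\[
L(\rho,\tau)=\begin{cases}
\{1\}&\text{if $x(\rho,\tau)$ is invertible,}\\
\{0\}&\text{if $x(\rho,\tau)$ is left invertible but not invertible,}\\
[0,1]&\text{otherwise.}
\end{cases}
\]
The first two conditions are open. Hence $(\rho,\tau)\mapsto K(\rho,\tau)\times L(\rho,\tau)$ has closed graph, and its values are non-empty and convex. By Glicksberg's theorem \cite{Gli}, a set-valued map with these properties on a compact convex subset of a locally convex Hausdorff space has a fixed point. So there is $(\rho,\tau)$ with $\rho\in K(\rho,\tau)$ and $\tau\in L(\rho,\tau)$.

The first case in the definition of $L$ does not occur at this point, since $x(\rho,1)$ is not invertible. Neither does the second, since $x(\rho,0)$ is invertible. Thus $x(\rho,\tau)$ is not left invertible, and $\rho(x(\rho,\tau)^*x(\rho,\tau))=0$. This is a contradiction.
\end{proof}

The gluing argument in the next proof is of the kind used in \cite{BRR}. We carry it out directly, so as to keep all the algebras nuclear.

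\begin{proposition}\label{prop:triple}
There are a separable, unital, nuclear C$^*$-algebra $R$ and nuclear, properly infinite C$^*$-subalgebras $R_0,R_1\subseteq R$ containing the unit of $R$, such that no frame of $R_0$ is joined in $R$ to a frame of $R_1$.
\end{proposition}

\begin{proof}
It is enough to find separable, unital, nuclear, properly infinite C$^*$-algebras $R_0,R_1,R'$ and unital $^*$-homomorphisms $\sigma_i\colon R_i\to R'$ such that
\begin{equation}\label{eq:triple}
\text{$\sigma_0(w)$ and $\sigma_1(w')$ are never joined in $R'$}
\end{equation}
for frames $w$ of $R_0$ and $w'$ of $R_1$. Indeed, we can then embed $R_0$ and $R_1$ in $R=R'\oplus(R_0\otimes R_1)$ by $a\mapsto(\sigma_0(a),a\otimes1)$ and $b\mapsto(\sigma_1(b),1\otimes b)$.

Let $D$ be the sum of $\mathcal K(E)$ and the image of $\C(X,\Oi)$ in the adjointable operators on $E$. This is a separable unital C$^*$-algebra with $\C(X)$ in its center. It is nuclear, because $\mathcal K(E)$ is Morita equivalent to $\C(X)$ and $D/\mathcal K(E)$ is a quotient of $\C(X,\Oi)$. For a closed set $Y\subseteq X$ write $D(Y)=D/\C_0(X\setminus Y)D$. We use the same symbol for an element of $D$ and for its image in $D(Y)$.

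Let $P\in\mathcal K(E)$ be the projection $\xi\mapsto\Omega\la\Omega,\xi\ra$, and let $Q=1-P$. For $i=1,2$, define $\gamma_i\in\C(X)$ by $\gamma_i(\rho)=\rho(s_is_i^*)$. The operator $s_i^*Ps_i$ is the rank one operator associated with the vector $s_i^*\Omega$, and $\la s_i^*\Omega,s_i^*\Omega\ra=\gamma_i$. Hence
\begin{equation}\label{eq:Q}
s_i^*Qs_i\geq1-\gamma_i.
\end{equation}
As $\gamma_1+\gamma_2\leq1$, we get $s_1^*Qs_1+s_2^*Qs_2\geq1$, so $Q$ is full in $D$. Put
\[
Y_1=\{\gamma_1\leq\tfrac23\},\qquad Y_2=\{\gamma_1\geq\tfrac13\},\qquad Y=Y_1\cap Y_2.
\]
We have $\gamma_i\leq\frac23$ on $Y_i$, so \eqref{eq:Q} gives $Q\oplus Q\precsim1\oplus1\precsim1\precsim Q$ in $D(Y_i)$. Thus $QD(Y_1)Q$ and $QD(Y_2)Q$ are properly infinite. If their quotient maps onto $QD(Y)Q$ satisfy \eqref{eq:triple}, we are done.

Suppose that they do not. Then there are frames $w_i$ of $QD(Y_i)Q$ and a path $z$ of frames of $QD(Y)Q$ from the image of $w_1$ to the image of $w_2$. Apply to $z$ the unital $^*$-homomorphism
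\[
\C([0,1])\otimes QD(Y)Q\to QD(Y)Q,\qquad h\otimes d\mapsto h(3\gamma_1-1)d.
\]
The result is a frame of $QD(Y)Q$ that agrees with $w_1$ over $\{\gamma_1=\frac13\}$ and with $w_2$ over $\{\gamma_1=\frac23\}$. For closed sets $Z,Z'\subseteq X$, the algebra $D(Z\cup Z')$ is the pullback of $D(Z)$ and $D(Z')$ over $D(Z\cap Z')$ (see \cite[Lemma 2.4]{Da}). We may therefore glue this frame to $w_1$ over $\{\gamma_1\leq\frac13\}$ and to $w_2$ over $\{\gamma_1\geq\frac23\}$, and we obtain a frame of $QDQ$. So $Q$ is properly infinite and full, and there is an isometry $v\in D$ with $Pv=0$.

In this case we take $R_0=R_1=\Oi$ and $R'=D$, and we define $\sigma_0(s_j)=s_j$ and $\sigma_1(s_j)=vs_j$. To check \eqref{eq:triple}, recall from \cite{Cu} that non-zero projections in $\Oi$ with the same $\mathrm K_0$-class are equivalent, and that the unitary group of $\Oi$ is connected. Hence every non-unitary isometry in $\Oi$ has the form $us_1$ with $u$ unitary, and it is connected to $s_1$ by a path of isometries. It follows that the first entry of any frame of $\Oi$ is connected to $s_1$ by a path of left invertible elements.

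If \eqref{eq:triple} failed, there would thus be a path of left invertible elements of $D$ from $s_1$ to $vs_1$. Applying it to $\Omega$ gives a path of non-vanishing vectors from $s_1\Omega$ to $vs_1\Omega$. Since $vs_1\Omega$ is orthogonal to $\Omega$, the segment between these two vectors is also non-vanishing. This contradicts Lemma \ref{lem:fixed}.
\end{proof}

\section{A counterexample, and failure of uniqueness}\label{sec:example}

In this section we construct an $\Oi$-stable map that is not strongly $\Oi$-stable, and we deduce that the distinction matters for classification.

Fix $R$, $R_0$ and $R_1$ as in Proposition \ref{prop:triple}. Let $\Nb=\{1,2,\dots\}\cup\{\infty\}$ be the one point compactification of $\mathbb N$, and write $H=[0,\infty)$. Let $M$ be the unital C$^*$-algebra of all bounded continuous functions $f\colon\Nb\times H\to R$ such that
\[
f(\infty,r)\in R_0\ \text{ for all }r,\qquad f(k,r)\in R_1\ \text{ whenever }k\leq r,
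\]
and let $B$ be the ideal of those that vanish at infinity. We regard functions on $H$ as central elements of $M$, and we define
\[
\varphi\colon\C_0(H)\to B,\qquad\varphi(h)(k,r)=h(r)1_R.
\]
This makes $B$ a continuous field over $H$, being a subfield of the trivial field with fiber $\C(\Nb,R)$.

Since $R_0$ and $R_1$ are properly infinite, there are rows $a\in M_{1,4}(R_0)$ and $b\in M_{1,4}(R_1)$ with $a^*a=b^*b=1_4$. For $n\in\mathbb N$, define a continuous function on $\Nb\times H$ by
\[
z_n(k,r)=\begin{cases}b&\text{if }k\leq n,\\a&\text{if }n<k\leq\infty.\end{cases}
\]
Over $\Nb\times[0,n]$, the entries of $z_n$ satisfy both conditions in the definition of $M$. Therefore
\begin{equation}\label{eq:zn}
hz_n\in M_{1,4}(B)\quad\text{and}\quad(hz_n)^*(hz_n)=h^21_4
\end{equation}
for every real valued $h\in\C_0(H)$ that vanishes on $[n,\infty)$. For $t\geq1$, let $h_t\in\C_0(H)$ be equal to $1$ on $[0,t-1]$, equal to $0$ on $[t,\infty)$, and affine in between.

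\begin{theorem}\label{thm:example}
The C$^*$-algebra $B$ is separable and nuclear. The $^*$-homomorphism $\varphi\colon\C_0([0,\infty))\to B$ is $\Oi$-stable, but it is not strongly $\Oi$-stable.
\end{theorem}

\begin{proof}
Evaluation at $k=\infty$ maps $B$ onto $\C_0(H,R_0)$, since its image contains the functions of compact support. The kernel is the direct sum of the algebras
\[
\{f\in\C_0(H,R)\mid f(r)\in R_1\text{ for }r\geq k\}\qquad(k\in\mathbb N),
\]
and each of these has the ideal $\C_0([0,k),R)$, with quotient $\C_0([k,\infty),R_1)$. Hence $B$ is separable and nuclear.

The image of $\varphi$ is central, so the first condition in \eqref{eq:def} is automatic. By \eqref{eq:zn}, the first two entries of $h_nz_n$ form a sequence of contractive rows that satisfies the second. Thus $\varphi$ is $\Oi$-stable.

Suppose that a continuous path $(w(t))_{t\geq1}$ in $M_{1,2}(B)$ satisfies \eqref{eq:def}. Given an integer $n\geq0$, apply \eqref{eq:def} to $h_{n+1}$. We obtain $t_n\geq1$ such that $w(t)(k,r)$ is a frame of $R$ for all $t\geq t_n$, all $k\in\Nb$ and all $r\in[0,n]$.

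The row $w(t_0)(\infty,0)$ is a frame of $R_0$, and it is the limit of $w(t_0)(k,0)$ as $k\to\infty$. As the frames form an open set, we can fix a finite $k$ such that $w(t_0)(\infty,0)$ is joined in $R$ to $w(t_0)(k,0)$. Let $T=\max(t_0,t_k)$. Both
\[
t\mapsto w(t)(k,0)\quad(t_0\leq t\leq T)\qquad\text{and}\qquad r\mapsto w(T)(k,r)\quad(0\leq r\leq k)
\]
are paths of frames of $R$. Together they join $w(t_0)(k,0)$ to $w(T)(k,k)$, which is a frame of $R_1$. This contradicts the choice of $R_0$ and $R_1$.
\end{proof}

We turn to classification. For an open set $U\subseteq H$, let $B(U)$ be the ideal $\C_0(U)B$. A $\C_0(H)$-linear $^*$-homomorphism $\C_0(H)\to M_3(B)$ is \emph{$H$-full} if the image of each $h$ generates the ideal $M_3(B(U))$, where $U=\{r\mid h(r)\neq0\}$. All such maps are nuclear, since the domain is commutative. In this situation, the ideal-related uniqueness theorem of \cite{Ga2} says that two $H$-full, strongly $\Oi$-stable maps with the same class in the ideal-related group $\KK_{\mathrm{nuc}}(H;\C_0(H),M_3(B))$ are asymptotically Murray--von Neumann equivalent. This fails if just one of the two maps is only assumed to be $\Oi$-stable.

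\begin{theorem}\label{thm:nonunique}
There are $\C_0(H)$-linear, $H$-full $^*$-homomorphisms $\psi_0,\psi_1\colon\C_0(H)\to M_3(B)$ such that:
\begin{enumerate}[{\rm (i)}]
\item $\psi_0$ is $\Oi$-stable and $\psi_1$ is strongly $\Oi$-stable.
\item They have the same class in $\KK_{\mathrm{nuc}}(H;\C_0(H),M_3(B))$.
\item They are approximately, but not asymptotically, Murray--von Neumann equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\geq1$ put $g_n(r)=\max(0,1-|r-n+1|)^{1/2}$. Then $g_n$ vanishes on $[n,\infty)$, we have $g_ng_m=0$ for $|n-m|\geq2$, and $\sum_ng_n^2=1$ on $H$. By \eqref{eq:zn}, the matrix
\[
V=\begin{pmatrix}\sum_{n\text{ even}}g_nz_n\\[2pt]\sum_{n\text{ odd}}g_nz_n\end{pmatrix}\in M_{2,4}(M)
\]
satisfies $V^*V=1_4$. Thus $M_2(M)$ is properly infinite, and it contains a unital copy of $\Oi$. Let $q\in M_2(M)$ be the projection that corresponds to $1-s_1s_1^*$. By \cite{Cu}, we have $q\oplus q\sim q$, and $1_m\precsim q$ for every $m$. In $M_3(M)$, put
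\[
p_0=1\oplus0_2,\qquad p_1=1\oplus q,
\]
and define $\psi_i(h)=hp_i$. Both projections are full, so both maps are $H$-full.

(i): The map $\psi_0=\varphi\oplus0_2$ is $\Oi$-stable by Theorem \ref{thm:example}. As $p_1\oplus p_1\precsim q\precsim p_1$, the corner $p_1M_3(M)p_1$ contains two isometries with orthogonal ranges. They commute with the image of $\psi_1$, and multiplying them by $h_t$ gives a path that satisfies \eqref{eq:def} for $\psi_1$.

(ii): The map $\psi_1$ is the orthogonal sum of $\psi_0$ and the map $\theta$ given by $\theta(h)=0\oplus hq$. Since $q\oplus q\sim q$, the Kasparov modules defined by $\theta\oplus\theta$ and by $\theta$ are isomorphic. Hence $[\theta]=0$ and $[\psi_1]=[\psi_0]$.

(iii): Let $M^{(n)}$ be the restriction of $M$ to $\Nb\times[0,n]$. It is properly infinite, by \eqref{eq:zn} applied to $h_{n+1}z_{n+1}$. The images of $p_0$ and $p_1$ in $M_3(M^{(n)})$ are full, properly infinite projections with the same $\mathrm K_0$-class, so they are equivalent (\cite{Cu}). Choose $v_n\in M_3(M^{(n)})$ with $v_nv_n^*=p_0$ and $v_n^*v_n=p_1$. Extended by zero, $u_n=h_nv_n$ is a contraction in $M_3(B)$, and
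\[
u_n^*\psi_0(h)u_n=\psi_1(h_n^2h),\qquad u_n\psi_1(h)u_n^*=\psi_0(h_n^2h).
\]
So the two maps are approximately Murray--von Neumann equivalent.

Finally, suppose that $(u(t))$ is a bounded continuous path in $M_3(B)$ such that $u(t)^*\psi_0(h)u(t)\to\psi_1(h)$ for all $h$. Choose $W\in M_{3,2}(M)$ with $W^*p_1W=1_2$, and let $w(t)\in M_{1,2}(B)$ be the first row of $u(t)W$. Then
\[
w(t)^*\varphi(h)w(t)=W^*u(t)^*\psi_0(h)u(t)W\longrightarrow h1_2=\varphi_2(h).
\]
As the image of $\varphi$ is central, this path satisfies \eqref{eq:def}, in contradiction with Theorem \ref{thm:example}.
\end{proof}

\end{document}
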